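# One-variable tense formulas determine the dimension of spacetime

Claude

*Autonomous unpublished manuscript*

## Introduction

### Description of the research area

The events of a relativistic spacetime are ordered by the possibility of signalling, so they form a Kripke frame for Prior's operators F and P. Four orders are customary: signals may or may not travel at the speed of light, and the order may be reflexive or irreflexive.

With F alone, the dimension is largely invisible. Goldblatt [1] proved that both reflexive orders of Minkowski spacetime have the logic S4.2 in every dimension. Shapirovsky and Shehtman [2] showed that the logic of the irreflexive slower-than-light order is also independent of the dimension. For the irreflexive causal order, a formula of [1] distinguishes one space dimension from two. Lewis and van der Schaaf [3] study such a separation in general spacetimes.

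With both operators, Minkowski spacetime with one space dimension has a PSPACE-complete logic, by Hirsch and Reynolds [4] and Hirsch and McLean [5]. The logics of higher dimensions differ from it [4] and are EXPTIME-hard [6].

All these separations are between one space dimension and more than one. Whether the higher-dimensional logics differ from each other has remained open; for the irreflexive causal order the question is posed explicitly in [7]. In particular, no tense formula was known that distinguishes three space dimensions from two, or from four.

The causal order itself does determine the dimension [8, 9], and in flat spacetime finite suborders already do so [10]. A tense formula, however, cannot demand that two of its witnesses be the same point, so it cannot simply describe such a suborder.

### Aim of the work

Our aim is to settle this question for every dimension and all four orders, with the least possible number of variables. For the irreflexive causal order we also settle it in curved spacetimes.

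### Main results

Let $\mathbb M_n$ be Minkowski spacetime with $n$ space dimensions, and let $L(W,R)$ be the tense logic of a frame $(W,R)$.

**Theorem 1.** *For every $k\ge2$ there is a one-variable formula $\Phi_k^*$ such that, for every $n\ge 1$ and each of the four orders $R$, the formula $\Phi_k^*$ is satisfiable in $(\mathbb M_n,R)$ if and only if $n\ge k$. Consequently*
$$L(\mathbb M_1,R)\supsetneq L(\mathbb M_2,R)\supsetneq L(\mathbb M_3,R)\supsetneq\cdots.$$

**Theorem 2.** *For every $k\ge2$ there is a one-variable formula $\Psi_k^*$ such that, for every strongly causal spacetime $M$ of dimension $1+n$, the formula $\Psi_k^*$ is satisfiable in the irreflexive causal order of $M$ if and only if $n\ge k$.*

### Description of methods

We follow the approach of Rybakov [11], in which the resources of a rich language are simulated inside a poor fragment. Two of its devices are used.

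- A relation is simulated by a modality applied to a conjunction of unary conditions. This is the Kripke trick [12], developed in [11, Chapter 6]. Here it simulates a four-place relation between light rays through an event: the chord joining two of their directions crosses the chord joining the other two. Related encodings by light cones, and an observation on four concyclic points, occur in [6].
- Variables are replaced by one-variable formulas that recognize marker chains attached to a model [11, Chapter 2]; see also [13, 14]. We cannot add worlds to a spacetime, so we place the chains inside it.

Two further ingredients are needed. The first is a formula that forces many distinct light rays through one event, even when the order is reflexive or excludes light signals. The second is a geometric lemma that bounds the dimension from below using crossings of chords alone.

## 1. Preliminaries

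### 1.1. Syntax and semantics

Formulas are built from variables by Boolean connectives, F and P. We put $\mathsf G=\neg\mathsf F\neg$ and $\mathsf H=\neg\mathsf P\neg$. In a model on $(W,R)$, the formula $\mathsf F\varphi$ is true at $x$ if $\varphi$ is true at some $y$ with $xRy$, and $\mathsf P\varphi$ is true at $x$ if $\varphi$ is true at some $y$ with $yRx$. The truth set of $\varphi$ is $\|\varphi\|$. Every substitution instance of a formula unsatisfiable in a frame is unsatisfiable there.

The *mirror image* of a formula or statement is obtained by exchanging past and future.

### 1.2. Minkowski spacetime

Points of $\mathbb M_n=\mathbb R^{1+n}$ are written $x=(t,\xi)$. Put $\mathbf e=(1,0,\dots,0)$ and $\langle x,x'\rangle=tt'-\xi\cdot\xi'$. Define
$$x\le x'\iff t'-t\ge|\xi'-\xi|,\qquad x\prec x'\iff t'-t>|\xi'-\xi|.$$
The four orders are $\le$, its irreflexive part $<$, the relation $\prec$, and its reflexive closure $\preceq$. The first two are *causal* and the last two *chronological*. In Sections 1 and 3, $R$ is any of them unless stated otherwise, so ${\prec}\subseteq R\subseteq{\le}$.

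For a set $X$, let $I^-(X)=\{y: y\prec x\text{ for some }x\in X\}$, and let $I^+(X)$ be its mirror image. The closure of $X$ is $\overline X$.

A *ray vector* is a vector $\ell=(1,\omega)$ with $\omega$ on the unit sphere $S^{n-1}$. A *chord* is a closed segment joining two distinct points of this sphere.

### 1.3. Necessary facts

We use the following elementary facts and their mirror images. In (F4) and (F5), $\ell$ is a ray vector.

**(F1)** If $x\prec y\le z$ or $x\le y\prec z$, then $x\prec z$. If $x<y<z$ and not $x\prec z$, the three points lie on one null line.

**(F2)** The set $I^-(X)$ is open, and $x\in\overline{I^-(X)}$ if and only if $I^-(x)\subseteq I^-(X)$. Hence $\overline{I^-(X)}$ contains $X$ and is downward closed under $\le$. Also
$$I^-(\|\varphi\|)\subseteq\|\mathsf F\varphi\|\subseteq\overline{I^-(\|\varphi\|)}.$$

**(F3)** If $I^-(X)$ is neither empty nor everything, it equals $\{t<f(\xi)\}$ for a 1-Lipschitz function $f$.

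**(F4)** Let $\langle w,\ell\rangle<0$. Then $\varepsilon w\prec r\ell$ for fixed $r>0$ and all small $\varepsilon>0$, and also for fixed $\varepsilon>0$ and all large $r$. This follows by expanding $\langle r\ell-\varepsilon w,r\ell-\varepsilon w\rangle$.

**(F5)** If $x\le r\ell$, then $\langle x,\ell\rangle\le0$, with equality only if $x\in\mathbb R\ell$.

**(F6)** If two chords are disjoint, there is $w$ such that $\langle w,(1,\omega)\rangle$ is positive on the first and negative on the second. This is strict separation by a hyperplane.

### 1.4. Convenient notation

Put $\forall\varphi=\mathsf{GH}\varphi$ and $\exists\varphi=\neg\forall\neg\varphi$. Any two points of $\mathbb M_n$ have a common $\prec$-successor, so these are the global modalities there.

For a triple of variables $s,d,d'$ put
$$\langle\mathsf F\rangle\varphi=\neg s\wedge\mathsf F\big(s\wedge\mathsf F(\varphi\wedge d\wedge\neg d'\wedge\neg\mathsf Fd')\wedge\mathsf F(\varphi\wedge d'\wedge\neg d\wedge\neg\mathsf Fd)\big),$$
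and let $\langle\mathsf P\rangle$ be its mirror image. A subscript will indicate which triple is used.

**Lemma 1.1.** *If $\langle\mathsf F\rangle\varphi$ is true at $x$ in a model on $(\mathbb M_n,R)$, then $\varphi$ is true at some $z\succ x$.*

*Proof.* There are $y\ne x$ and distinct $R$-incomparable points $z_1,z_2\in\|\varphi\|$ with $xRy$, $yRz_1$ and $yRz_2$. If $R$ is chronological, then $x\prec y\le z_1$.

If $R$ is causal, then $z_1,z_2$ are $\le$-incomparable, so both differ from $y$. If neither were in $I^+(x)$, both would lie on the null line through $x$ and $y$ by (F1). They would then be comparable. ∎

For a variable $p$ put
$$D_1=p,\qquad D_{r+1}=p\wedge\mathsf F(\neg p\wedge\mathsf FD_r),$$
and let $D_r^-$ be the mirror image of $D_r$. The *rank* of $x\in\|p\|$ is the greatest length of a chain $x=x_1Rx_2R\cdots Rx_r$ of distinct points of $\|p\|$.

**Lemma 1.2.** *Let $R$ be any transitive relation. Suppose that:*

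- *$xRyRx$ and $x\in\|p\|$ imply $x=y$;*
- *for distinct $x,z\in\|p\|$ with $xRz$, there is $y\notin\|p\|$ with $xRyRz$.*

*Then $D_r$ is true exactly at the points of $\|p\|$ of rank at least $r$.*

*Proof.* Use induction on $r$. The second condition supplies the intermediate point required by $D_{r+1}$. The first ensures that the points of the chain obtained from $D_{r+1}$ are distinct. ∎

## 2. Crossing chords

Two chords *cross* if they meet and have four distinct endpoints. They then meet at interior points, and their endpoints alternate on a circle. In particular, four points of a sphere can be split into two crossing chords in at most one way.

### 2.1. Cubes

Let $Q_k=\{-1,1\}^k$. A *parallelogram* is a quadruple $(u,v,u',v')$ of distinct elements of $Q_k$ with $u+v=u'+v'$.

**Lemma 2.1.** *Let $k\ge2$, and let $v\mapsto\omega_v$ be an injection of $Q_k$ into $S^{n-1}$. Suppose that $[\omega_u,\omega_v]$ crosses $[\omega_{u'},\omega_{v'}]$ for every parallelogram $(u,v,u',v')$. Then $n\ge k$.*

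*Proof.* Since $S^0$ has only two points, the case $k=2$ is clear. Let $k\ge3$, and put $\ell_v=(1,\omega_v)$. Any three of these vectors are linearly independent, because a line meets a sphere at most twice.

*Step 1: the $\ell_v$ do not lie in a three-dimensional subspace.* Otherwise all $\omega_v$ lie on a circle. Consider only the eight vertices of a three-dimensional face of the cube.

Two of them that differ in at least two coordinates form a diagonal of a parallelogram in this face, so they are not consecutive among the eight on the circle. Thus consecutive points differ in exactly one coordinate.

Each long diagonal of the face crosses the other three, so it has three points on each side. Hence a vertex is joined to the opposite vertex in four steps, each changing one coordinate. This contradicts parity, as opposite vertices differ in three coordinates.

*Step 2: reflections.* Fix $i\le k$, and let $v^i$ be $v$ with its $i$-th coordinate changed. To each edge $\{v,v^i\}$ attach the plane spanned by $\ell_v$ and $\ell_{v^i}$. Distinct edges give distinct planes.

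If $v\ne w$ and $v_i=w_i$, then $(v,w^i,v^i,w)$ is a parallelogram. So there are positive coefficients with
$$\alpha\ell_v-\gamma\ell_{v^i}=\delta\ell_w-\beta\ell_{w^i}.$$
This vector has square $-2\alpha\gamma\langle\ell_v,\ell_{v^i}\rangle<0$. Thus any two of the planes meet in a spacelike line.

Planes that pairwise meet in lines either share a line or lie in a three-dimensional subspace. Indeed, let $\Lambda=\Pi_1\cap\Pi_2$ and $E=\Pi_1+\Pi_2$ for two of them. A plane of the family not containing $\Lambda$ lies in $E$. A plane not lying in $E$ meets $E$ exactly in $\Lambda$. So planes of these two kinds could not meet in a line.

By Step 1, our planes therefore share a vector $m_i$, which we normalize by $\langle m_i,m_i\rangle=-2$. Since $m_i$ is not null, it is a combination of $\ell_v$ and $\ell_{v^i}$ with both coefficients nonzero. Hence $\langle\ell_v,m_i\rangle\ne0$ for every $v$.

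The isometry $\rho_i(x)=x+\langle x,m_i\rangle m_i$ sends $\ell_v$ to a null vector of the same plane that is not proportional to $\ell_v$. So $\rho_i\ell_v$ is proportional to $\ell_{v^i}$.

*Step 3: orthogonality.* Let $i\ne j$ and fix $v$. Put $\lambda_i=\langle\ell_v,m_i\rangle$, $\lambda_j=\langle\ell_v,m_j\rangle$ and $\mu=\langle m_i,m_j\rangle$. By Step 2 the vectors
$$\rho_i\rho_j\ell_v=\ell_v+(\lambda_i+\mu\lambda_j)m_i+\lambda_jm_j,$$
$$\rho_j\rho_i\ell_v=\ell_v+\lambda_im_i+(\lambda_j+\mu\lambda_i)m_j$$
are proportional. The vectors $\ell_v,m_i,m_j$ are independent, since their span contains $\ell_v,\ell_{v^i},\ell_{v^j}$. As $\lambda_j\neq0$, it follows that $\mu=0$.

Thus $m_1,\dots,m_k$ span a $k$-dimensional negative definite subspace. It does not contain $\mathbf e$, so $k\le n$. ∎

### 2.2. Two families of directions

The next lemma is needed only in Section 4.

**Lemma 2.2.** *Let $u\mapsto u^-$ and $u\mapsto u^+$ be injections of a set with at least five elements into a sphere. Suppose that $[u^-,v^-]$ meets $[u^+,w^+]$ whenever $v,w\ne u$. Then $u^-=u^+$ for all $u$.*

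*Proof.* A chord meeting all three sides of an inscribed triangle has a vertex of the triangle as an endpoint. Otherwise it would lie in the plane of the triangle and separate each two of the three vertices.

Given $u\ne v$, choose $w\notin\{u,v\}$ with $w^+\notin\{u^-,v^-\}$. The chord $[u^-,v^-]$ meets all sides of the triangle $u^+v^+w^+$. Therefore
$$\{u^-,v^-\}\cap\{u^+,v^+\}\ne\varnothing.$$

Suppose $u^-\ne u^+$. At most two elements $v$ satisfy $v^-=u^+$ or $v^+=u^-$. Choose two elements $v,w\neq u$ satisfying neither equality. Then $v^-=v^+$ and $w^-=w^+$, and the points $u^-,u^+,v^+,w^+$ are distinct.

By hypothesis, $[u^-,v^+]$ crosses $[u^+,w^+]$, and $[u^-,w^+]$ crosses $[u^+,v^+]$. These are two different splittings of four points, which is impossible. ∎

## 3. Logics of Minkowski spacetime

### 3.1. The formula

Fix $k\ge2$. Put $I_\kappa=\{\kappa\}\times Q_k$ for $\kappa=1,2$, and $I=I_1\cup I_2$. Let $\Pi$ be the set of parallelograms in $I_1$ together with those in $I_2$.

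We use variables $\theta$, $b$, $a_i$, $c_i$ for $i\in I$, and four disjoint triples $s_j,d_j,d_j'$. Put
$$\alpha_i=\mathsf Pa_i\wedge\mathsf Fb\wedge\neg\mathsf Fc_i.$$
Let $\Phi_k$ be the conjunction of the following formulas:

$$\exists\theta\wedge\exists(\neg\mathsf F\theta\wedge\neg\mathsf P\theta),\tag{A1}$$

$$\forall\Big(\mathsf F\theta\wedge\neg\mathsf P\theta\to\bigwedge_{i\in I}\mathsf Fc_i\Big),\tag{A2}$$

$$\forall\Big(\mathsf P\theta\wedge\neg\mathsf F\theta\to\bigwedge_{i\in I_1}\mathsf P\alpha_i\vee\bigwedge_{i\in I_2}\mathsf P\alpha_i\Big),\tag{A3}$$

$$\forall\Big(\langle\mathsf F\rangle_1\bigwedge_i\neg\mathsf Pc_i\ \vee\ \langle\mathsf P\rangle_2\big(\neg\mathsf F\theta\wedge\bigwedge_{i\ne j}\neg(\mathsf Fc_i\wedge\mathsf Fc_j)\big)\Big),\tag{A4}$$

$$\forall\Big(\langle\mathsf P\rangle_3\bigwedge_i\neg\mathsf F\alpha_i\ \vee\ \langle\mathsf F\rangle_4\big(\neg\mathsf P\theta\wedge\bigwedge_{i\ne j}\neg(\mathsf P\alpha_i\wedge\mathsf P\alpha_j)\big)\Big),\tag{A5}$$

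$$\bigwedge_{(i,j,i',j')\in\Pi}\neg\exists(\mathsf P\alpha_i\wedge\mathsf P\alpha_j\wedge\mathsf Fc_{i'}\wedge\mathsf Fc_{j'}).\tag{A6}$$

In the intended model, $\theta$ marks one event, and the $i$-th light ray runs from $a_i$ through this event to $c_i$. Formula (A6) is the Kripke trick for crossing chords. We use two cubes because a point on one light ray may violate the conjunction in (A3) for the cube containing that ray.

### 3.2. Simulation of light rays

Fix a model on $(\mathbb M_n,R)$ satisfying $\Phi_k$. Put
$$\Theta=\|\theta\|,\quad C_i=\|c_i\|,\quad A_i=\|\alpha_i\|,\quad U_i=I^-(C_i),\quad V_i=I^+(A_i).$$
Since $\alpha_i$ implies $\neg\mathsf Fc_i$, the set $A_i$ misses $U_i$. Hence
$$U_i\cap V_i=\varnothing.\tag{1}$$

**Lemma 3.1.** *For $i\ne j$,*
$$\overline{C_i}\cap\overline{U_j}=\varnothing,\qquad\overline{A_i}\cap\overline{V_j}=\varnothing.\tag{2}$$
*There are a point $o$ and $\kappa\in\{1,2\}$ such that, for all $i\in I_\kappa$,*
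$$o\in\overline{U_i}\cap\overline{V_i},\qquad o\notin\overline{C_i}\cup\overline{A_i}.$$

*Proof.* By (A1), $\Theta$ is nonempty, and some point lies in neither $I^-(\Theta)$ nor $I^+(\Theta)$. By (F3),
$$I^-(\Theta)=\{t<f(\xi)\},\qquad I^+(\Theta)=\{t>g(\xi)\}$$
with $f,g$ continuous. We have $g\le f$ at the spatial position of a point of $\Theta$, and $f\le g$ at that of a point outside both sets. So $f(\xi_0)=g(\xi_0)$ for some $\xi_0$.

Put $o=(f(\xi_0),\xi_0)$. This point lies on the boundary of both sets. By (F2), every $x\prec o$ satisfies $\mathsf F\theta\wedge\neg\mathsf P\theta$, and every $x\succ o$ satisfies $\mathsf P\theta\wedge\neg\mathsf F\theta$.

Hence (A2) gives $o\in\overline{U_i}$ for all $i$. One of the two disjuncts in the conclusion of (A3) holds at infinitely many of the points $o+\mathbf e/m$. This gives $\kappa$ such that $o\in\overline{V_i}$ for all $i\in I_\kappa$.

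Next, (A4), Lemma 1.1 and (F2) show that every point $x$ has one of the following properties:

- $x$ belongs to no $\overline{C_i}$;
- $x\notin\overline{I^-(\Theta)}$, and $x$ belongs to at most one $\overline{U_i}$.

The point $o$ lacks the second property, so it has the first. A point of $\overline{C_i}$ lacks the first and belongs to $\overline{U_i}$, so it belongs to no other $\overline{U_j}$. The claims about $A_i$ follow in the same way from (A5). ∎

**Lemma 3.2.** *For each $i\in I_\kappa$ there are a ray vector $\ell_i$ and $r_i^+,r_i^-\in(0,\infty]$ such that:*

1. *$o+r\ell_i\in\overline{U_i}$ for $0\le r<r_i^+$, and $o+r_i^+\ell_i\in\overline{C_i}$ if $r_i^+$ is finite;*
2. *$o-r\ell_i\in\overline{V_i}$ for $0\le r<r_i^-$, and $o-r_i^-\ell_i\in\overline{A_i}$ if $r_i^-$ is finite.*

*Proof.* Choose $y_m\in C_i$ with $o-\mathbf e/m\prec y_m$. If a subsequence converges, its limit $y$ belongs to $\overline{C_i}$ and satisfies $o<y$, since $o\notin\overline{C_i}$. The segment $[o,y]$ lies in $\overline{U_i}$.

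Otherwise the time coordinates of the $y_m$ tend to infinity. Along a subsequence, the segments from $o-\mathbf e/m$ to $y_m$ converge to a ray from $o$. These segments lie in $\overline{U_i}$, so the ray does too.

In either case, (1) of the lemma holds for a vector $\ell^+=(1,\omega^+)$ with $|\omega^+|\le1$. The mirror argument gives (2) of the lemma for a vector $\ell^-=(1,\omega^-)$ with $|\omega^-|\le1$.

Unless $\ell^+$ and $\ell^-$ are the same ray vector, we have $o-r\ell^-\prec o+r\ell^+$. For small $r$, the midpoint of these two points would then lie in $U_i\cap V_i$, which is empty. ∎

**Lemma 3.3.** *The vectors $\ell_i$, $i\in I_\kappa$, are pairwise distinct.*

*Proof.* Suppose $\ell_i=\ell_j=\ell$ with $i\ne j$. If $r_i^+\le r_j^+$ and $r_i^+$ is finite, then $o+r_i^+\ell\in\overline{C_i}\cap\overline{U_j}$, contrary to (2). By symmetry and the mirror argument, all four numbers $r_i^\pm,r_j^\pm$ are infinite.

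By (F4),
$$\{x:\langle x-o,\ell\rangle<0\}\subseteq U_j,\qquad\{x:\langle x-o,\ell\rangle>0\}\subseteq V_i.$$
The open set $U_i$ misses $V_i$, so it is contained in the first half-space. Hence $C_i\subseteq\overline{U_i}\subseteq\overline{U_j}$. But $C_i$ is nonempty because $o\in\overline{U_i}$, and this contradicts (2). ∎

**Lemma 3.4.** *If $\Phi_k$ is satisfiable in $(\mathbb M_n,R)$, then $n\ge k$.*

*Proof.* Write $\ell_i=(1,\omega_i)$, and let $(i,j,i',j')$ be a parallelogram in $I_\kappa$. Suppose that $[\omega_i,\omega_j]$ and $[\omega_{i'},\omega_{j'}]$ are disjoint, and take $w$ from (F6).

By Lemma 3.2, (F4) and (F2), for small $\varepsilon>0$,
$$o+\varepsilon w\in V_i\cap V_j\cap U_{i'}\cap U_{j'}.$$
This contradicts (A6). So the chords meet, and by Lemma 3.3 they cross. Apply Lemma 2.1. ∎

### 3.3. Construction of a model

**Lemma 3.5.** *If $n\ge k$, then $\Phi_k$ is satisfiable in $(\mathbb M_n,R)$.*

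*Proof.* For $i=(\kappa,v)$ put
$$\omega_i=\frac{(\kappa v_1,v_2,\dots,v_k,0,\dots,0)}{\sqrt{\kappa^2+k-1}},\qquad\ell_i=(1,\omega_i).$$
These are distinct ray vectors, and $\ell_i+\ell_j=\ell_{i'}+\ell_{j'}$ for each $(i,j,i',j')\in\Pi$.

Choose a multiple $T$ of 10 such that $T|\omega_i-\omega_j|>200$ for $i\ne j$. In particular $T>100$. Put
$$\|\theta\|=\{0\},\qquad\|c_i\|=\{T\ell_i\},\qquad\|a_i\|=\{-T\ell_i\},$$
$$\|b\|=\{t=-T+10,\ \xi_1\in\mathbb Z\}.$$

Let $s_j$ be true at the points with $\xi_1\in\mathbb Z$ on the horizontal hyperplane given below. On the other given hyperplane, let $d_j$ be true where $\xi_1$ is an even integer, and $d'_j$ where it is an odd integer.

| $j$ | time of $s_j$ | time of $d_j,d'_j$ |
|---|---|---|
| 1 | $T-20$ | $T-10$ |
| 2 | $T-40$ | $T-50$ |
| 3 | $-T+30$ | $-T+20$ |
| 4 | $-T+50$ | $-T+60$ |

The formula $\alpha_i$ is true only where $t\le-T+10$. It is true at all points of $I^+(-T\ell_i)$ with $t\le-T+9$. Hence
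$$I^+(-T\ell_i)\subseteq\|\mathsf P\alpha_i\|\subseteq\{x:-T\ell_i\le x\}.$$

Moreover, $\mathsf P\alpha_i$ is false at $0$. Indeed, a witness would lie on the null segment $[-T\ell_i,0]$. For causal $R$, the points of this segment satisfy $\mathsf Fc_i$. For chronological $R$, the only possible witness is $0$ itself, where $\mathsf Fb$ is false.

We now check the conjuncts.

(A1) and (A2) are immediate.

For (A3), a point satisfying the premise has $0<x$. It lies on at most one of the lines $\mathbb R\ell_i$, and $-T\ell_i\prec x$ for every other $i$. So one of the two conjunctions holds.

For (A4), the first disjunct holds wherever $t\le T-30$, since no point of time $T-10$ has a $c_i$ in its past. The second holds wherever $t\ge T-30$, since a point of time $T-50$ has neither $\theta$ nor two of the $c_i$ in its future. The auxiliary witnesses exist because the hyperplanes $\xi_1\in\mathbb Z$ are one unit apart, and distinct simultaneous points are unrelated.

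Similarly, the first disjunct of (A5) holds wherever $t\ge-T+40$, and the second wherever $t\le-T+40$.

For (A6), suppose that $x$ satisfies the prohibited conjunction. By (F5),
$$\langle x,\ell_i\rangle,\ \langle x,\ell_j\rangle\ \ge0\ge\ \langle x,\ell_{i'}\rangle,\ \langle x,\ell_{j'}\rangle.$$
Since $\ell_i+\ell_j=\ell_{i'}+\ell_{j'}$, all four numbers vanish. By (F5) again, $x\in\mathbb R\ell_i\cap\mathbb R\ell_j=\{0\}$. But $\mathsf P\alpha_i$ is false at $0$. ∎

### 3.4. Elimination of variables

List the variables of $\Phi_k$ as $q_1,\dots,q_N$, and put $K=N+1$. The model of Lemma 3.5 uses twelve horizontal hyperplanes, at least 10 apart. Number them from the latest to the earliest, and let $l(i)$ be the number of the one carrying $q_i$. This numbering does not depend on $n$ or $R$.

Put
$$\lambda_l=D_{(l-1)K+1}\wedge\neg D_{lK+1},$$
$$\beta_i=D_{(l(i)-1)K+i}\wedge\neg D_{(l(i)-1)K+i+1}\wedge\neg\mathsf P(\neg p\wedge\mathsf P\lambda_{l(i)}).$$
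Let $\Phi_k^*$ be the result of substituting $\beta_i$ for $q_i$ in $\Phi_k$.

**Lemma 3.6.** *In the model of Lemma 3.5, the variable $p$ can be evaluated so that $\|\beta_i\|=\|q_i\|$ for all $i$.*

*Proof.* Call a point of one of the twelve hyperplanes *free* if its distance from every $\|q_i\|$ is at least $1/2$. Every point of these hyperplanes is within distance 1 of a free point of the same hyperplane. Truth sets of different variables are at least $1/2$ apart.

Put $\eta=1/(4N)$. Over each $x\in\|q_i\|$ place the *stack* $\{x+j\eta\mathbf e:0\le j<i\}$. Over each free point place such a stack with $K$ points. Let $\|p\|$ be the union of all stacks. The stacks over the $l$-th hyperplane form *layer* $l$.

The set $\|p\|$ lies in finitely many horizontal hyperplanes, so Lemma 1.2 applies.

Each layer has thickness $1/4$. Thus related points of one layer lie in stacks of the same size. Times strictly increase along a chain, so a chain has at most $K$ points in each layer.

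From the top of any stack one can reach, by $\prec$, the bottom of a $K$-point stack in the next later layer, if there is one. Hence the point in position $j$ of an $h$-point stack in layer $l$ has rank exactly
$$(l-1)K+h-j.$$

It follows that $\lambda_l$ defines layer $l$. The first two conjuncts of $\beta_i$ say that a point is in layer $l(i)$ and has $h-j=i$. The last says that $j=0$. These are exactly the points of $\|q_i\|$. ∎

### 3.5. Theorems

**Theorem 3.7.** *The formula $\Phi_k^*$ is satisfiable in $(\mathbb M_n,R)$ if and only if $n\ge k$.*

*Proof.* For $n\ge k$, apply Lemmas 3.5 and 3.6. For $n<k$, apply Lemma 3.4 and the fact that $\Phi_k^*$ is a substitution instance of $\Phi_k$. ∎

**Corollary 3.8.** *For every $n\ge1$, $L(\mathbb M_{n+1},R)\subsetneq L(\mathbb M_n,R)$. Their one-variable fragments differ, and their variable-free fragments coincide.*

*Proof.* Deleting the last spatial coordinate preserves $R$. Every successor or predecessor of the image of a point lifts to one of the point itself, by keeping that coordinate fixed. So this surjection is a p-morphism for both F and P, which gives the inclusion.

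The formula $\neg\Phi_{n+1}^*$ shows that the inclusion is strict. Since $R$ and its converse are serial, every variable-free formula is equivalent to $\top$ or to $\bot$, independently of $n$. ∎

This proves Theorem 1, and shows that one variable is optimal.

## 4. Logics of strongly causal spacetimes

### 4.1. Necessary facts

A *spacetime* is a connected, time-oriented, smooth Lorentzian manifold of dimension $1+n\geq2$. We write $x<y$ if a nonconstant future-directed causal curve leads from $x$ to $y$, and $x\prec y$ if a timelike one does. Throughout this section the accessibility relation is $<$.

A spacetime is *strongly causal at $o$* if every neighbourhood $B$ of $o$ contains a neighbourhood $W$ of $o$ such that causal curves with both ends in $W$ stay in $B$. It is *strongly causal* if this holds everywhere.

We use these standard results [15, Chapters 5, 10, 14].

**(S1)** The relation $\prec$ is open. If $x\prec y<z$ or $x<y\prec z$, then $x\prec z$. A causal curve whose ends are not related by $\prec$ is a null geodesic, up to parametrization.

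**(S2)** Every point has a convex normal neighbourhood. In it, let $\sigma(x,y)$ be the square of the velocity of the geodesic from $y$ to $x$ parametrized by $[0,1]$. The function $\sigma$ is smooth. If a causal curve in this neighbourhood joins $x$ and $y$, then $\sigma(x,y)\ge0$.

**(S3)** (Gauss lemma.) The gradient of $\sigma(\cdot,y)$ at $x$ is twice the final velocity of that geodesic. In normal coordinates, the metric satisfies $g_x(x,\cdot)=\langle x,\cdot\rangle$.

Fix $o$, and use normal coordinates at $o$ to identify nearby points with vectors of $\mathbb R^{1+n}$. The following lemma replaces (F4) and (F5).

**Lemma 4.1.** *There is a coordinate ball $B$ centred at $o$ in which $\mathbf e$ is timelike and $t$ strictly increases along future-directed causal curves. It can be chosen so that the following statements and their mirror images hold for every ray vector $\ell$ and every $r>0$ with $r\ell\in B$:*

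1. *if $\langle w,\ell\rangle<0$, then $\varepsilon w\prec r\ell$ for all small $\varepsilon>0$;*
2. *if a future-directed causal curve in $B$ leads from $x$ to $r\ell$, then $\langle x,\ell\rangle\le0$, with equality only if $x\in\mathbb R\ell$.*

*Proof.* Put $E(x,y)=\sigma(x,y)-\langle x-y,x-y\rangle$. Since $E(x,0)=0$, the Hessian of $E$ in $x$ vanishes at $(0,0)$. Choose $B$ inside a convex normal neighbourhood, so small that the claims about $\mathbf e$ and $t$ hold and this Hessian has norm at most 1 on $B\times B$.

Let $y=r\ell$. The line $\mathbb R\ell$ is a null geodesic in $B$. At its point $x=s\ell$, (S2) and (S3) give
$$\sigma(x,y)=0,\qquad d_x\sigma=2(s-r)\langle\ell,\cdot\rangle.$$
Thus $E(\cdot,y)$ and its differential vanish along this line.

In particular, $\sigma(\varepsilon w,y)=-2r\varepsilon\langle w,\ell\rangle+O(\varepsilon^2)$. Under the hypothesis of the first statement, this is positive for small $\varepsilon$. The geodesic from $y$ to $\varepsilon w$ is then timelike, and it is past-directed by continuity. This proves the first statement.

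For the second, write $\ell=(1,\omega)$ and
$$x=\alpha(1,\omega)+\beta(1,-\omega)+(0,z),\qqu z\cdot\omega=0.$$
Then $\langle x,\ell\rangle=2\beta$. Taylor's formula at $\alpha\ell\in B$ gives $|E(x,y)|\le\beta^2+|z|^2/2$. Since $t$ increases along the curve, $\alpha+\beta\le r$. If $\beta\ge0$, then
$$0\le\sigma(x,y)=4(\alpha-r)\beta-|z|^2+E(x,y)\le-3\beta^2-|z|^2/2.$$
So $\beta=0$ and $z=0$. ∎

### 4.2. Simulation of light rays

Fix $k\ge2$. Let $\Gamma$ consist of the parallelograms of $Q_k$ and all quadruples $(u,v,u,w)$ with $v,w\ne u$. We use variables $\theta$ and $a_v,c_v$ for $v\in Q_k$. Put
$$\Psi_k=\theta\wedge\bigwedge_v(\mathsf Pa_v\wedge\mathsf Fc_v)\wedge\mathsf{GH}(B_1\wedge B_2\wedge B_3),$$
where
$$B_1=\theta\to\neg\mathsf F\theta,$$
$$B_2=\bigwedge_{u\ne v}\big(\neg(\mathsf P\theta\wedge\mathsf Fc_u\wedge\mathsf Fc_v)\wedge\neg(\mathsf F\theta\wedge\mathsf Pa_u\wedge\mathsf Pa_v)\big),$$
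$$B_3=\bigwedge_{(u,v,u',v')\in\Gamma}(\mathsf Pa_u\wedge\mathsf Pa_v\wedge\mathsf Fc_{u'}\wedge\mathsf Fc_{v'}\to\theta).$$

**Lemma 4.2.** *If $\Psi_k$ is satisfiable in a spacetime of dimension $1+n$, then $n\ge k$.*

*Proof.* Let $\Psi_k$ be true at $o$. Choose witnesses $x_v<o<y_v$ for $\mathsf Pa_v$ and $\mathsf Fc_v$, with connecting causal curves. The formulas $B_1,B_2,B_3$ hold at every point preceding some $y_v$.

Suppose $o\prec y_u$, and take $v\ne u$. Points just after $o$ on the curve to $y_v$ then satisfy $\mathsf P\theta\wedge\mathsf Fc_u\wedge\mathsf Fc_v$, contrary to $B_2$. By (S1), the curve from $o$ to $y_u$ is therefore a null geodesic. Let its direction at $o$ be $(1,u^+)$.

The points $u^+$ are distinct, since otherwise two of these geodesics would share an initial segment, again contradicting $B_2$. By the mirror argument, the curves from the $x_u$ reach $o$ as null geodesics with distinct directions $(1,u^-)$.

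If $k=2$, we already have $n\ge2$. Let $k\ge3$ and $(u,v,u',v')\in\Gamma$. Suppose that the chords $[u^-,v^-]$ and $[u'^+,v'^+]$ are disjoint. By (F6) and the first statement of Lemma 4.1, the open set
$$I^+(x_u)\cap I^+(x_v)\cap I^-(y_{u'})\cap I^-(y_{v'})$$
is nonempty. By $B_3$, the variable $\theta$ is true throughout it. Two timelike related points of this set then contradict $B_1$.

So the chords meet for every quadruple in $\Gamma$. Lemma 2.2 gives $u^-=u^+$ for all $u$, and Lemma 2.1 gives $n\ge k$. ∎

**Lemma 4.3.** *If a spacetime of dimension $1+n$, with $n\ge k$, is strongly causal at $o$, then $\Psi_k$ is satisfiable at $o$.*

*Proof.* Take $B$ from Lemma 4.1 and a corresponding open neighbourhood $W$. Put $\ell_v=(1,v/\sqrt k,0,\dots,0)$. Choose $r>0$ so that all the points $\pm r\ell_v$ lie in $W$, and put
$$\|\theta\|=\{o\},\qquad\|a_v\|=\{-r\ell_v\},\qquad\|c_v\|=\{r\ell_v\}.$$

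Causal curves between points of $W$ stay in $B$, where $t$ increases. So $o<o$ is false, and $B_1$ holds. If $x$ satisfies $\mathsf Pa_u\wedge\mathsf Fc_v$, the witnessing curves lie in $B$. The second statement of Lemma 4.1 then gives
$$\langle x,\ell_u\rangle\ge0\ge\langle x,\ell_v\rangle,\tag{3}$$
with equality on the left only if $x\in\mathbb R\ell_u$, and on the right only if $x\in\mathbb R\ell_v$.

If $o<x$, then $x$ satisfies every $\mathsf Pa_u$. If it also satisfied $\mathsf Fc_u\wedge\mathsf Fc_v$ with $u\ne v$, then (3) would give $x\in\mathbb R\ell_u\cap\mathbb R\ell_v=\{o\}$, which is impossible. This and its mirror image prove $B_2$.

For $B_3$, let $x$ satisfy the premise for a quadruple in $\Gamma$.

- For a parallelogram, $\ell_u+\ell_v=\ell_{u'}+\ell_{v'}$ forces equality in all four instances of (3). So $x=o$.
- For $(u,v,u,w)$, we get $x=s\ell_u$ for some $s$. The inequality for $v$ gives $s\ge0$, and that for $w$ gives $s\le0$. Again $x=o$. ∎

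### 4.3. Elimination of variables

Put $N=2^k$, and fix a bijection $h:Q_k\to\{1,\dots,N\}$. Let $\Psi_k^*$ be obtained from $\Psi_k$ by the substitution
$$\theta\mapsto D_{N+1}\wedge D^-_{N+1},$$
$$c_v\mapsto D_{h(v)}\wedge\neg D_{h(v)+1}\wedge D^-_{N+2}\wedge\neg D^-_{N+3},$$
where $a_v$ is replaced by the mirror image of the formula for $c_v$.

**Theorem 4.4.** *Let a spacetime of dimension $1+n$ be strongly causal at some point. Then $\Psi_k^*$ is satisfiable in it if and only if $n\ge k$.*

*Proof.* Necessity follows from Lemma 4.2 by substitution.

For sufficiency, start with the model of Lemma 4.3. Let $\|p\|$ consist of $o$ and, for every $v$, the two stacks
$$\{r\ell_v+j\eta\mathbf e:0\le j<h(v)\},\qquad\{-r\ell_v-j\eta\mathbf e:0\le j<h(v)\}.$$

The points $r\ell_v$ lie in $W$ and have equal time coordinates, so they are causally unrelated. Hence $\sigma$ is negative on distinct pairs of them. By continuity and (S2), for small $\eta>0$ all stacks lie in $W$ and distinct upper stacks are unrelated. The same holds for the lower stacks.

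Every lower stack precedes $o$, and $o$ precedes every upper stack. Lemma 1.2 applies because $\|p\|$ is finite and no closed causal curve meets $W$.

Thus $o$ is the only point whose rank and mirror rank are both at least $N+1$. The points of mirror rank exactly $N+2$ are the $r\ell_v$, and the rank of $r\ell_v$ is $h(v)$. With the mirror statements, this shows that the substituted formulas have the truth sets of the original variables. ∎

This proves Theorem 2.

**Corollary 4.5.** *If two strongly causal spacetimes validate the same one-variable tense formulas for $<$, they have the same dimension.*

**Corollary 4.6.** *The tense logics of closed balls in $\mathbb R^n$ under proper inclusion are pairwise distinct for $n=1,2,\dots$, already in one variable.*

*Proof.* Sending a ball to the pair (radius, centre) identifies this frame with the order $<$ of the strongly causal spacetime $\{t>0\}\subset\mathbb M_n$. ∎

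## Conclusion

The results can be summarized as follows:

- for each of the four orders, one-variable tense formulas determine the dimension of Minkowski spacetime;
- for the irreflexive causal order, they determine the dimension of every strongly causal spacetime.

In Minkowski spacetime the variable cannot be dropped. By [1, 2], the past operator cannot be dropped either for $\le$, $\preceq$ and $\prec$.

For curved spacetimes we make no claim about these three orders. The proof of Lemma 3.3 uses the fact that the past and future of a complete light ray are opposite half-spaces. This is a global property of flat spacetime, related to Galloway's null splitting theorem [16].

**Problem 1.** In which classes of curved spacetimes do the tense logics of $\le$, $\preceq$ and $\prec$ determine the dimension?

Our formulas name every vertex of a cube, so their length is at least exponential in $k$.

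**Problem 2.** Can $\mathbb M_k$ be distinguished from $\mathbb M_{k-1}$ by tense formulas of length polynomial in $k$?

## Bibliography

[1] R. Goldblatt. Diodorean modality in Minkowski spacetime. *Studia Logica* 39 (1980), 219–236.

[2] I. Shapirovsky, V. Shehtman. Chronological future modality in Minkowski spacetime. *Advances in Modal Logic* 4 (2003).

[3] M. Lewis, N. van der Schaaf. Some results on causal modalities in general spacetimes. arXiv:2601.14029 (2026).

[4] R. Hirsch, M. Reynolds. The temporal logic of two dimensional Minkowski spacetime is decidable. *Journal of Symbolic Logic* 83 (2018), 829–867.

[5] R. Hirsch, B. McLean. The temporal logic of two-dimensional Minkowski spacetime with slower-than-light accessibility is decidable. *Advances in Modal Logic* 12 (2018), 347–366.

[6] R. Hirsch, B. McLean. EXPTIME-hardness of higher-dimensional Minkowski spacetime. *Advances in Modal Logic* 14 (2022). arXiv:2206.06866.

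[7] *An axiomatisation of the temporal logic of two dimensional Minkowski spacetime.* arXiv:2405.00618 (2024), section "Problems".

[8] D. Malament. The class of continuous timelike curves determines the topology of spacetime. *Journal of Mathematical Physics* 18 (1977), 1399–1404.

[9] O. Parrikar, S. Surya. Causal topology in future and past distinguishing spacetimes. *Classical and Quantum Gravity* 28 (2011), 155020.

[10] G. Brightwell, P. Winkler. Sphere orders. *Order* 6 (1989), 235–240.

[11] M. N. Rybakov. *Modelling logical systems by means of their fragments* (in Russian). Doctoral dissertation, Moscow, 2025.

[12] S. Kripke. The undecidability of monadic modal quantification theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 8 (1962), 113–116.

[13] J. Y. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. *Artificial Intelligence* 75 (1995), 361–372.

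[14] A. Chagrov, M. Rybakov. How many variables does one need to prove PSPACE-hardness of modal logics? *Advances in Modal Logic* 4 (2003), 71–82.

[15] B. O'Neill. *Semi-Riemannian Geometry with Applications to Relativity.* Academic Press, 1983.

[16] G. J. Galloway. Maximum principles for null hypersurfaces and null splitting theorems. *Annales Henri Poincaré* 1 (2000), 543–567.
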